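\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\der}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Briot--Bouquet systems and flat $F$-manifolds]{Briot--Bouquet systems, convergence of oriented associativity potentials, and reconstruction of semisimple flat $F$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

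\begin{abstract}
In this paper, we give short and elementary proofs of two theorems of G.\,Cotti: a homogeneous semisimple formal flat $F$-manifold is convergent, and it can be recovered from its monodromy data by solving a Riemann--Hilbert--Birkhoff problem. Along the radial vector field centered at the base point, the Darboux--Egoroff equations become a Briot--Bouquet system with holomorphic coefficients, even when canonical coordinates coalesce. One majorant estimate then gives the convergence. The same estimate, applied to a Borel transform, gives the reconstruction. We do not use the theorems of B.\,Malgrange and C.\,Sabbah, and we do not need the non-resonance hypothesis of the original statements. In particular, no strictly doubly resonant semisimple germ is purely formal, which answers a question of Cotti.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf Oriented associativity equations. }Let $K:=\C[\![\bm t]\!]$, with $\bm t=(t^1,\dots,t^n)$. A tuple $\bm F=(F^1,\dots,F^n)\in K^n$ defines a commutative $K$-bilinear product of formal vector fields,
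\[
\frac{\der}{\der t^\beta}\circ\frac{\der}{\der t^\gamma}:=\sum_\alpha\frac{\der^2F^\alpha}{\der t^\beta\der t^\gamma}\,\frac{\der}{\der t^\alpha}.
\]
The \emph{oriented associativity equations} require this product to be associative, with a constant vector field $e=\sum_\alpha e^\alpha\der/\der t^\alpha$ as its unit. We regard $\bm e=(e^1,\dots,e^n)^T$ as part of the equations; the usual normalization is $e=\der/\der t^1$. A solution $\bm F$, taken up to affine terms, is a formal germ of \emph{flat $F$-manifold} in the sense of Yu.I.\,Manin \cite{Man05}. Analytic germs will be identified with their Taylor series.

\vskip2mm
\noindent{\bf Homogeneity, semisimplicity, and resonance. }The germ is \emph{homogeneous}, and $\bm F$ is \emph{quasi-homogeneous}, if
\begin{equation}\label{hom}
E(F^\alpha)=(2-q_\alpha)F^\alpha+\text{affine terms},\qquad E=\sum_\alpha\big[(1-q_\alpha)t^\alpha+r^\alpha\big]\frac{\der}{\der t^\alpha},
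\end{equation}
for some $q_\alpha,r^\alpha\in\C$. It is \emph{semisimple} if the algebra defined by $\circ$ at $\bm t=0$ is isomorphic to $\C^n$. Each of the $n$ primitive idempotents then carries two numbers: an eigenvalue $a_i$ of the operator $E\circ$ at $\bm t=0$, and a \emph{conformal dimension} $\delta_i$ (see Section \ref{sec2}). The germ is \emph{strictly doubly resonant} if $a_i=a_j$ and $\delta_i-\delta_j\in\Z\setminus\{0\}$ for some pair $(i,j)$.

\vskip2mm
\noindent{\bf Results. }The main results of G.\,Cotti's paper \cite[Theorems 1.2 and 1.3]{Cot21b} are the next two statements, for germs which are not strictly doubly resonant. We prove them without this restriction.

\begin{thm}[Cf. Theorem \ref{threc}]\label{th1}
A homogeneous semisimple germ of flat $F$-manifold, formal or analytic, is determined by its monodromy data. Its flat coordinates and its vector potential $\bm F$ are obtained by explicit quadratures from the solution of the Riemann--Hilbert--Birkhoff (RHB) problem defined by these data.
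\end{thm}

As in \cite[\S6.3]{Cot21b}, monodromy data always come with the point $\bm a=(a_1,\dots,a_n)$ and the admissible direction $\tau$ at which they are computed. Our data agree with those of \cite{Cot21b} whenever the latter are defined, see Proposition \ref{same}.

\begin{thm}[Cf. Theorem \ref{thconv}]\label{th2}
Every quasi-homogeneous solution $\bm F\in\C[\![\bm t]\!]^n$ of the oriented associativity equations which is semisimple at the origin is convergent.
\end{thm}

In \cite[\S6.4]{Cot21b} it is asked whether a semisimple strictly doubly resonant germ can be divergent. By Theorem \ref{th2}, it cannot.

\vskip2mm
\noindent{\bf The radial vector field. }The original proof has four stages. Monodromy data are defined with the help of the theory of isomonodromic deformations with coalescing eigenvalues \cite{CDG19}. A family of RHB problems is solved by the theorem of B.\,Malgrange and C.\,Sabbah \cite{Mal83,Sab21a}, in the form established in \cite{Cot21a} through analytic Fredholm theory. A second, analytic, flat $F$-manifold is built from the solution. Finally, the two structures are identified by a uniqueness lemma for the Darboux--Egoroff equations, which requires non-resonance.

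We prove convergence first, and work with the given structure only. Let $u_i$ be the canonical coordinates, $x_i:=u_i-a_i$, and $\theta:=\sum_ix_i\,\der/\der x_i$. The Darboux--Egoroff equations express the partial derivatives of the rotation coefficients with denominators $u_i-u_j$, which may vanish at the origin. In the derivative along $\theta$, these denominators occur only through the ratios
\[
\frac{x_i-x_j}{u_i-u_j}.
\]
Such a ratio is always holomorphic at the origin: either its denominator is a unit, or the ratio equals $1$. We thus get a Briot--Bouquet system $\theta y=P(\bm x,y)$, and all formal solutions of such a system converge. This proves Theorem \ref{th2}.

With one more variable, the same remark shows that the Borel transform of the formal flat sections converges. Its Laplace transforms solve the RHB problem, and Theorem \ref{th1} follows from Liouville's theorem. Only textbook facts are used without proof.

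\vskip2mm
\noindent{\bf Relation to earlier work. }The structure equations of Section \ref{sec2} are due to B.\,Dubrovin for Frobenius manifolds \cite{Dub96}; for flat $F$-manifolds see \cite{Lor14,ABLR20,Cot21b}. The convergence principle of Lemma \ref{BB} is classical, and goes back to C.\,Briot and J.-C.\,Bouquet \cite{BB56}; see \cite{GT90} for singular partial differential equations of this type. The series of Proposition \ref{formal} is the $R$-matrix of \cite{Dub96,Giv01,ABLR20}.

Sectorial solutions were obtained by Laplace transform in \cite{BJL81}. This was done at coalescing points by S.\,Galkin, V.\,Golyshev and H.\,Iritani for Frobenius manifolds \cite[Prop.\,2.5.1]{GGI16}, and by D.\,Guzzetti in general \cite{Guz21}; see also \cite{Sab21b}. For a family already known to be holomorphic, \cite{CDG19,Guz21} provide constant monodromy data also in the resonant case. The RHB problem and the quadratures of Section \ref{sec5} are those of \cite[\S6]{Cot21b}. What we believe to be new is the use of the radial equations \eqref{radial} and \eqref{radialb} to prove convergence, and Theorem \ref{th2} in the resonant case.

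\vskip2mm
\noindent{\bf Structure of the paper. }In Section \ref{sec2} we derive the structure equations in canonical coordinates. Section \ref{sec3} contains the proof of Theorem \ref{th2}. In Section \ref{sec4} we construct the flat sections of the extended deformed connection, and define the monodromy data. In Section \ref{sec5} we prove Theorem \ref{th1} and discuss a resonant example.

\section{Semisimple flat $F$-manifolds}\label{sec2}

Throughout the paper, $\bm F\in K^n$ defines a homogeneous semisimple formal germ.

\subsection{Flat and idempotent frames}
Fix $\lambda\in\C$, and set $\mu:=\diag(q_1-\lambda,\dots,q_n-\lambda)$. Let $J:=(\der F^\alpha/\der t^\beta)$ be the Jacobian matrix of $\bm F$, with row index $\alpha$. For a vector field $v$, the matrix of $v\circ$ is $dJ(v)$. Set $\mathcal U:=dJ(E)$. Multiplication operators commute, and the first derivatives of \eqref{hom} read $\mathcal U=J+[J,\mu]+\mathrm{const}$. Hence
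\begin{equation}\label{basic}
dJ\wedge dJ=0,\qquad [dJ,\mathcal U]=0,\qquad d\,\mathcal U=dJ+[dJ,\mu].
\end{equation}

By Hensel's lemma, the primitive idempotents at $\bm t=0$ lift to a $K$-basis of vector fields $\pi_1,\dots,\pi_n$ with $\pi_i\circ\pi_i=\pi_i$ and $\pi_i\circ\pi_j=0$ for $i\neq j$. Let $\varphi_1,\dots,\varphi_n$ be the dual one-forms, and set
\[
u_i:=\varphi_i(E),\qquad a_i:=u_i|_{\bm t=0},\qquad x_i:=u_i-a_i,\qquad U:=\diag(u_1,\dots,u_n).
\]
We write $u_{ij}:=u_i-u_j$, and similarly $a_{ij}$, $x_{ij}$. Given an invertible matrix $H=\diag(H_1,\dots,H_n)$ over $K$, define
\[
\Psi_{i\alpha}:=H_i\,\varphi_i\Big(\frac{\der}{\der t^\alpha}\Big),\qquad \Omega:=d\Psi\cdot\Psi^{-1},\qquad V:=\Psi\mu\Psi^{-1}.
\]
By construction, $\Psi\,dJ\,\Psi^{-1}=\Phi:=\diag(\varphi_1,\dots,\varphi_n)$ and $\Psi\,\mathcal U\,\Psi^{-1}=U$. Moreover,
\begin{equation}\label{MC}
d\Omega=\Omega\wedge\Omega,\qquad dV=[\Omega,V].
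\end{equation}

\subsection{Canonical coordinates, and structure equations}

\begin{prop}\label{struct}
We have $\varphi_i=du_i$, so that $K=\C[\![\bm x]\!]$. The matrix $H$ can be chosen, uniquely up to a constant diagonal factor, so that
\begin{equation}\label{OV}
\Omega=[\Gamma,dU],\qquad V=[\Gamma,U]-\Lambda,
\end{equation}
where $\Gamma\in M_n(K)$ has zero diagonal, and $\Lambda=\diag(\lambda-\delta_1,\dots,\lambda-\delta_n)$ is constant.
\end{prop}

\begin{proof}
Conjugating the last equation of \eqref{basic} by $\Psi$, we get
\[
dU-[\Omega,U]=\Phi+[\Phi,V].
\]
The diagonal part is $dU=\Phi$. The off-diagonal part is then $u_{ij}\Omega_{ij}=V_{ij}\,du_{ij}$. For $i\neq j$, put $\Gamma_{ij}:=\Omega_{ij}(\der/\der u_j)$. Evaluation on $\der/\der u_j$ gives $V_{ij}=-u_{ij}\Gamma_{ij}$. Since $u_{ij}$ is a nonzero element of the domain $K$, it follows that $\Omega_{ij}=-\Gamma_{ij}\,du_{ij}$.

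These formulas imply $\Omega_{ik}\wedge\Omega_{ki}=0$ and $\Omega_{ik}V_{ki}=V_{ik}\Omega_{ki}$ for all $i,k$. By \eqref{MC}, the forms $\Omega_{ii}$ are closed and the entries $V_{ii}$ are constant. Multiplying $H_i$ by a unit $h_i$ adds $d\log h_i$ to $\Omega_{ii}$. So we can achieve $\Omega_{ii}=0$, and this fixes $H_i$ up to a constant factor.
\end{proof}

We fix such an $H$. The $u_i$ are the \emph{canonical coordinates}, the $H_i$ the \emph{Lam\'e coefficients}, the $\Gamma_{ij}$ the \emph{rotation coefficients}, and the $\delta_i$ the \emph{conformal dimensions}. Since $\varphi_i(e)=1$, the matrix $\Psi$ determines the whole structure:
\begin{equation}\label{recover}
(H_1,\dots,H_n)^T=\Psi\bm e,\qquad d\bm t=\Psi^{-1}H\,d\bm u,\qquad dJ=\Psi^{-1}\,dU\,\Psi .
\end{equation}
Here and below, $\bm t$, $\bm u$, $\bm F$ are treated as columns.

\section{Convergence of oriented associativity potentials}\label{sec3}

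\subsection{Briot--Bouquet systems}

\begin{lem}\label{BB}
Let $\bm w=(w_1,\dots,w_p)$, and let $y\in\C[\![\bm w]\!]^N$ satisfy
\[
\sum_kw_k\frac{\der y}{\der w_k}=P(\bm w,y),
\]
where the components of $P$ are polynomials in $y$ whose coefficients are convergent series in $\bm w$. Then $y$ is convergent.
\end{lem}

\begin{proof}
For a series $f=\sum_\nu f_\nu\bm w^\nu$, set $\|f\|_\rho:=\sum_\nu|f_\nu|\rho^{|\nu|}$. For a vector, take the maximum over its components. Let $y_{\le m}$ be the sum of the terms of $y$ of degree at most $m$, and let $L:=\|y(0)\|+2$. Since $\|fg\|_\rho\le\|f\|_\rho\|g\|_\rho$, there are $r>0$ and a positive integer $M$ such that
\[
\|P(\bm w,v)\|_\rho\le M\qquad\text{whenever }\rho\le r\text{ and }\|v\|_\rho\le L.
\]
Decrease $r$ so that $\|y_{\le M}\|_r\le L-1$.

Let $m>M$. For $k\le m$, the part of degree $k$ of $P(\bm w,y_{\le m})$ is $k$ times that of $y$. Hence, if $\rho\le r$ and $\|y_{\le m}\|_\rho\le L$, then
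\[
\|y_{\le m}\|_\rho\le\|y_{\le M}\|_\rho+\frac{\|P(\bm w,y_{\le m})\|_\rho}{M+1}\le L-1+\frac{M}{M+1}<L.
\]
So the continuous function $\rho\mapsto\|y_{\le m}\|_\rho$, which equals $L-2$ at $\rho=0$, never takes the value $L$ on $[0,r]$. Thus $\|y_{\le m}\|_r<L$ for all $m$, and $\|y\|_r\le L$.
\end{proof}

\subsection{The radial equation}
Recall that $\theta=\sum_ix_i\,\der/\der x_i$, so that $\theta u_{ij}=x_{ij}$.

\begin{thm}\label{thconv}
The series $\Gamma(\bm x)$, $\Psi(\bm x)$, $\bm t(\bm x)$ and $\bm F(\bm t)$ are convergent.
\end{thm}

\begin{proof}
For $i\neq j$ we have $V_{ij}=-u_{ij}\Gamma_{ij}$ and $\Omega_{ij}(\theta)=-x_{ij}\Gamma_{ij}$. The $(i,j)$-entry of the equation $\theta V=[\Omega(\theta),V]$ is therefore
\[
u_{ij}\,\theta\Gamma_{ij}+x_{ij}\Gamma_{ij}=(\delta_j-\delta_i)\,x_{ij}\Gamma_{ij}+\sum_k(u_{ik}x_{kj}-x_{ik}u_{kj})\,\Gamma_{ik}\Gamma_{kj}.
\]
Substitute $u_{ik}x_{kj}-x_{ik}u_{kj}=u_{ik}x_{ij}-x_{ik}u_{ij}$, and divide by $u_{ij}$ in the fraction field of $K$:
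\begin{equation}\label{radial}
\theta\Gamma_{ij}=\frac{x_{ij}}{u_{ij}}\Big[(\delta_j-\delta_i-1)\Gamma_{ij}+\sum_ku_{ik}\Gamma_{ik}\Gamma_{kj}\Big]-\sum_kx_{ik}\Gamma_{ik}\Gamma_{kj}.
\end{equation}
The ratio $x_{ij}/u_{ij}=x_{ij}/(a_{ij}+x_{ij})$ is a convergent series if $a_{ij}\neq0$, and it equals $1$ if $a_{ij}=0$. Hence \eqref{radial}, together with
\[
\theta\Psi=[\Gamma,\diag(x_1,\dots,x_n)]\,\Psi,
\]
is a system as in Lemma \ref{BB}. So $\Gamma$ and $\Psi$ converge. By \eqref{recover}, so do $H(\bm x)$ and $\bm t(\bm x)$. The inverse series $\bm x(\bm t)$ converges by the inverse function theorem. The last formula of \eqref{recover} now shows that all second derivatives of $\bm F(\bm t)$ converge.
\end{proof}

\begin{rem}
Resonances affect whether a Briot--Bouquet system has a formal solution, and whether this solution is unique. Here a solution is given in advance, and its terms of low degree, whatever they are, only influence the choice of $r$ in Lemma \ref{BB}.
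\end{rem}

\begin{rem}
For a formal Frobenius manifold, $\bm F$ is the gradient of the WDVV potential. Thus Theorem \ref{thconv} contains the convergence theorem of \cite{Cot21a}. See \cite[\S1]{LLYZ26} for the role of that theorem in quantum cohomology.
\end{rem}

From now on, $D$ denotes a small polydisc centered at $\bm a$ in the coordinates $\bm u$, on which $\Gamma$, $\Psi^{\pm1}$ and $J$ are holomorphic and bounded. We shrink it when needed.

\section{Extended deformed connection, and monodromy data}\label{sec4}

\subsection{Flat covectors}
We add a variable $z\in\C^*$. We write $d$ for the differential in $(\bm u,z)$, and $d_{\bm u}$ for the differential in $\bm u$ only. The flat covectors of the \emph{extended deformed connection} are the solutions of
\begin{equation}\label{flat}
d\xi=\Big(z\,dJ+\mathcal U\,dz-\mu\frac{dz}{z}\Big)^T\xi .
\end{equation}
This system is integrable by \eqref{basic}. Set
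\[
Q:=zU+\Lambda\log z,\qquad \eta=\diag(\eta_1,\dots,\eta_n):=dU+U\frac{dz}{z},
\]
so that $dQ=z\eta+\Lambda\,dz/z$. By \eqref{OV}, the substitution $X=(\Psi^{-1})^T\xi$ turns \eqref{flat} into
\begin{equation}\label{joint}
dX=\mathcal AX,\qquad \mathcal A:=dQ+[\Gamma^T,\eta],\qquad d\mathcal A=\mathcal A\wedge\mathcal A.
\end{equation}
A matrix $X=Ge^{Q}$ solves \eqref{joint} if and only if $\mathcal DG:=dG-\mathcal AG+G\,dQ$ vanishes, that is,
\begin{equation}\label{eqG}
d_{\bm u}G=z[dU,G]-\Omega^TG,\qquad z\der_zG=z[U,G]-V^TG-G\Lambda .
\end{equation}

\subsection{Formal solution at $z=\infty$}

\begin{prop}\label{formal}
The system \eqref{eqG} has a unique solution $\widehat G=\sum_{k\ge0}A_kz^{-k}$ with $A_k\in M_n(K)$ and $A_0=\one$.
\end{prop}

\begin{proof}
We expand forms in the basis $du_1,\dots,du_n,dz/z$, so that $d$ preserves the powers of $z$. For any $G$, the one-form $\alpha=\mathcal DG$ satisfies
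\begin{equation}\label{bianchi}
d\alpha=dQ\wedge\alpha+\alpha\wedge dQ+[\Gamma^T,\eta]\wedge\alpha,
\end{equation}
because $d\mathcal A=\mathcal A\wedge\mathcal A$ and $dQ\wedge dQ=0$. Start from $G_*:=\one+\Gamma^T/z$, which satisfies $\mathcal DG_*=O(z^{-1})$. Suppose that
\[
\mathcal DG=z^{-k}\omega+O(z^{-k-1}),\qquad k\ge1,
\]
where $\omega$ has coefficients in $K$. For the existence, it suffices to remove $\omega$ by adding to $G$ terms of order $O(z^{-k})$.

The terms of order $z^{1-k}$ in \eqref{bianchi} give $(\eta_i-\eta_j)\wedge\omega_{ij}=0$. For $i\neq j$, contraction with $\der/\der u_i$ yields $\omega_{ij}=(\eta_i-\eta_j)f_{ij}$ with $f_{ij}\in K$. Put $f_{ii}:=0$. We have $\mathcal D(z^{-k-1}f)=-z^{-k}[\eta,f]+O(z^{-k-1})$. After adding $z^{-k-1}f$ to $G$, we may thus assume that $\omega$ is diagonal.

Now $dQ\wedge\alpha+\alpha\wedge dQ$ and $[\Gamma^T,\eta]\wedge\omega$ have zero diagonal, so the diagonal terms of order $z^{-k}$ in \eqref{bianchi} give $d(z^{-k}\omega)=0$. By Cartan's formula for $z\der_z$, we have $z^{-k}\omega=d(z^{-k}g)$ with $g:=-\omega(z\der_z)/k$. Since $g$ is diagonal,
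\[
\mathcal D(G_*z^{-k}g)=(\mathcal DG_*)\,z^{-k}g+G_*\,d(z^{-k}g)=z^{-k}\omega+O(z^{-k-1}).
\]
Subtracting $G_*z^{-k}g$ from $G$ removes $\omega$.

Finally, let $\widehat G(\one+N)$, with $N=O(z^{-1})$, be another solution. Then
\[
z\der_zN_{ij}=(zu_{ij}+\delta_j-\delta_i)N_{ij}.
\]
If $N_{ij}\neq0$ has its leading term in degree $-k$, we obtain
\begin{equation}\label{res}
u_{ij}=0,\qquad \delta_i-\delta_j=k\ge1.
\end{equation}
In $K$ the first equality forces $i=j$, which contradicts the second.
\end{proof}

\subsection{Asymptotic solutions}
A number $\tau\in\R$ is an \emph{admissible direction} if $\re(e^{\ii\tau}a_{ij})\neq0$ whenever $a_{ij}\neq0$. Fix such a $\tau$, and set $\sigma_h:=\tau+(h-\frac52)\pi$ for $h=1,2,3$. Sectors in the variable $z$ are taken in the universal cover of $\C^*$.

\begin{prop}\label{sect}
For $D$ and $\kappa>0$ small enough, all the $A_k$ are holomorphic on $D$, and \eqref{eqG} has invertible holomorphic solutions $G_1,G_2,G_3$ such that, for all $\bm u\in D$,
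\[
G_h(\bm u,z)\sim\widehat G(\bm u,z),\qquad z\to\infty,\qquad|\arg z-\sigma_h|\le\frac\pi2+\kappa.
\]
Moreover, $G_3(\bm u,e^{2\pi\ii}z)=G_1(\bm u,z)$.
\end{prop}

\begin{proof}
{\bf Step 1. }Consider the Borel transform $b:=\sum_kA_ks^k/k!\in M_n(\C[\![\bm x,s]\!])$. Comparing coefficients in \eqref{eqG}, we find
\begin{align}
d_{\bm u}b&=[dU,\der_sb]-\Omega^Tb,\label{B1}\\
(s+u_{ij})\,\der_sb_{ij}&=(V^Tb+b\Lambda)_{ij},\label{B2}
\end{align}
for all $i,j$. Evaluate \eqref{B1} on $\theta$, add $s\der_sb$ to both sides, and use \eqref{B2}:
\begin{equation}\label{radialb}
(\theta+s\der_s)\,b_{ij}=\frac{s+x_{ij}}{s+u_{ij}}\,(V^Tb+b\Lambda)_{ij}-\big(\Omega(\theta)^Tb\big)_{ij}.
\end{equation}
Again, the ratio is a convergent series if $a_{ij}\neq0$, and it equals $1$ if $a_{ij}=0$. The matrices $V$ and $\Omega$ converge by Theorem \ref{thconv}. By Lemma \ref{BB} in the variables $(\bm x,s)$, the series $b$ is holomorphic and bounded on $D\times\{|s|<2\varepsilon\}$, for $D$ and $\varepsilon>0$ small enough.

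\vskip1mm
\noindent{\bf Step 2. }Since $\tau$ is admissible, for small $\kappa$ the closed sectors
\[
\Sigma_h:=\{s\in\C\colon|\arg s+\sigma_h|\le2\kappa\}\cup\{0\}
\]
contain none of the nonzero numbers $-a_{ij}$. Shrink $D$ so that $-u_{ij}$ stays at a positive distance from these sectors if $a_{ij}\neq0$, and so that $|u_{ij}|\le\varepsilon/2$ if $a_{ij}=0$. There is then $c>0$ such that
\[
|s+u_{ij}|\ge c|s|\qquad\text{for all }i,j,\quad\bm u\in D,\quad s\in\Sigma_h,\quad|s|\ge\varepsilon.
\]
On this region, \eqref{B2} is a linear ordinary differential system in $s$, with holomorphic coefficients of size $O(1/|s|)$. Hence $b$ extends holomorphically to $D\times\Sigma_h$. By Gronwall's inequality it has polynomial growth in $s$, uniformly in $\bm u$. Equations \eqref{B1} and \eqref{B2} persist by analytic continuation, and they show that the first derivatives of $b$ also have polynomial growth.

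\vskip1mm
\noindent{\bf Step 3. }Define
\[
G_h(\bm u,z)=\mathcal Lb:=z\int_0^{\infty e^{-\ii\sigma}}e^{-zs}\,b(\bm u,s)\,ds,
\]
where $|\sigma-\sigma_h|\le2\kappa$ and $|\arg z-\sigma|<\frac\pi2$. By Cauchy's theorem the integral does not depend on $\sigma$, so $G_h$ is holomorphic for $\bm u\in D$ and $|\arg z-\sigma_h|<\frac\pi2+2\kappa$. Integration by parts gives
\[
\mathcal L(\der_sb)=z(G_h-\one),\qquad\mathcal L(s\der_sb)=-z\der_zG_h.
\]
Thus $\mathcal L$ transforms \eqref{B1} and \eqref{B2} into \eqref{eqG}. Since $\mathcal L(s^k/k!)=z^{-k}$, the asymptotic expansion follows from Watson's lemma. The solution $G_he^Q$ of the linear system \eqref{joint} is invertible for large $z$, hence everywhere. The last claim holds because $\sigma_3=\sigma_1+2\pi$ and $\Sigma_3=\Sigma_1$.
\end{proof}

The matrices $X_h:=G_he^Q$ are fundamental solutions of the joint system \eqref{joint}, on consecutive overlapping sectors. Hence
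\begin{equation}\label{stokes}
X_2=X_1S_1,\qquad X_3=X_2S_2,
\end{equation}
where the \emph{Stokes matrices} $S_1,S_2$ depend neither on $z$ nor on $\bm u\in D$.

\subsection{Solution at $z=0$, and monodromy data}
At $\bm t=0$, the system \eqref{flat} reduces to the ordinary differential equation
\begin{equation}\label{frozen}
\der_z\xi=\Big(\mathcal U|_{\bm t=0}-\frac\mu z\Big)^T\xi,
\end{equation}
which has a simple pole at $z=0$. By the classical theory \cite[Ch.\,XIV]{Gan59}, it has a fundamental solution in \emph{Levelt normal form} $\Theta_o(z)z^{-\mu}z^R$. Here $\Theta_o$ is entire, $\Theta_o(0)=\one$, and $R$ is a constant matrix with $R_{\alpha\beta}=0$ unless $q_\beta-q_\alpha\in\Z_{>0}$. Fix one such solution.

Let $\Theta(\bm u,z)$ solve the integrable linear system $d_{\bm u}\Theta=z\,dJ^T\,\Theta$, with $\Theta(\bm a,z)=\Theta_o(z)$. It is holomorphic on $D\times\C$, and $\Theta^T=\one+z(J+B)+O(z^2)$ for a constant matrix $B$. Set $G_0:=(\Psi^{-1})^T\Theta$, so that
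\begin{equation}\label{G0}
G_0^T=\Psi^{-1}+z\,(J+B)\Psi^{-1}+O(z^2).
\end{equation}
The \emph{central connection matrix} $C$ is defined by the relation
\begin{equation}\label{central}
X_2=G_0\,z^{-\mu}z^R\,C
\end{equation}
at $\bm u=\bm a$. Both sides of \eqref{central} solve the $d\bm u$-part of \eqref{joint}, so the relation holds for all $\bm u\in D$. By \eqref{G0} and \eqref{central}, $G_0$ is invertible on $D\times\C$.

\begin{defn}
The \emph{monodromy data} of the germ, computed at $\bm a$ with respect to $\tau$, are the matrices $\mathfrak M:=(\mu,R,S_1,S_2,\Lambda,C)$.
\end{defn}

For a germ which is not strictly doubly resonant, the data of \cite[\S\S4.3--4.5]{Cot21b} are defined by the same relations \eqref{stokes} and \eqref{central} at $\bm u=\bm a$. The solutions used there are singled out by the two properties below. Hence the two definitions agree.

\begin{prop}\label{same}
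Assume that the germ is not strictly doubly resonant, and consider the $dz$-part of \eqref{joint} at $\bm u=\bm a$.
\begin{enumerate}
\item Its only formal solution of the form $(\one+O(z^{-1}))e^Q$ is $\widehat Ge^Q$.
\item Its only solution asymptotic to $\widehat Ge^Q$ in the sector $|\arg z-\sigma_h|<\frac\pi2$ is $X_h$.
\end{enumerate}
\end{prop}

\begin{proof}
A second formal solution would give \eqref{res} at $\bm u=\bm a$, which is a strict double resonance. This proves (1). Suppose that $X_h(\one+N)$, with $N$ constant, has the same expansion as $X_h$. Then $N_{ij}e^{za_{ij}}z^{\delta_j-\delta_i}$ decays faster than any power of $z$ along each ray of the sector. Since $\tau$ is admissible, $\re(za_{ij})=0$ on one of these rays. So $N_{ij}=0$.
\end{proof}

\section{Riemann--Hilbert--Birkhoff inverse problem}\label{sec5}

\subsection{The RHB problem}
Fix $r>0$, and cover the $z$-plane by the disc $\Pi_0:=\{|z|\le r\}$ and the two regions
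\[
\Pi_R:=\{|z|\ge r,\ \tau-\pi\le\arg z\le\tau\},\qquad\Pi_L:=\{|z|\ge r,\ \tau\le\arg z\le\tau+\pi\}.
\]

\begin{prob}[{Problem $\mathcal P[\bm u,\tau,\mathfrak M]$}]
Find matrix functions $Y_0,Y_R,Y_L$ of $z$, continuous on $\Pi_0,\Pi_R,\Pi_L$ respectively and holomorphic in the interiors, such that $Y_R,Y_L\to\one$ as $z\to\infty$, and
\begin{align*}
Y_L(z)&=Y_R(z)\,e^QS_2e^{-Q},&&\arg z=\tau,\ |z|\ge r,\\
Y_L(e^{2\pi\ii}z)&=Y_R(z)\,e^QS_1^{-1}e^{-Q},&&\arg z=\tau-\pi,\ |z|\ge r,\\
Y_0(z)&=Y_R(z)\,e^QC^{-1}z^{-R}z^{\mu},&&z\in\Pi_R,\ |z|=r,\\
Y_0(z)&=Y_L(z)\,e^QS_2^{-1}C^{-1}z^{-R}z^{\mu},&&z\in\Pi_L,\ |z|=r.
\end{align*}
\end{prob}

Since $Q=zU+\Lambda\log z$, the problem involves the germ only through $\mathfrak M$.

\subsection{Reconstruction of semisimple germs}

\begin{thm}\label{threc}
Let $\mathfrak M$ be the monodromy data of a homogeneous semisimple germ, computed at $\bm a$ with respect to $\tau$. For every $\bm u$ near $\bm a$, the problem $\mathcal P[\bm u,\tau,\mathfrak M]$ has a unique solution, and this solution is holomorphic in $\bm u$. Write
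\[
Y_0(\bm u,z)^T=W_0(\bm u)+zW_1(\bm u)+O(z^2).
\]
Then $(H_1,\dots,H_n)^T=W_0^{-1}\bm e$, and
\begin{equation}\label{quad}
\bm t=\int_{\bm a}^{\bm u}W_0H\,d\bm u,\qquad\bm F=\int_{\bm a}^{\bm u}W_1H\,d\bm u+\text{affine terms in }\bm t.
\end{equation}
In particular, two germs with the same $(\bm a,\tau,\mathfrak M)$ coincide.
\end{thm}

\begin{proof}
By Proposition \ref{sect} and the relations \eqref{stokes} and \eqref{central}, the triple $(G_0,G_2,G_3)$ is a solution for every $\bm u\in D$. Let $(Y_0,Y_R,Y_L)$ be any solution. The functions $Y_0G_0^{-1}$, $Y_RG_2^{-1}$, $Y_LG_3^{-1}$ agree along the common boundaries. By Morera's theorem they define an entire function, which tends to $\one$ at infinity. By Liouville's theorem it equals $\one$. This proves the uniqueness.

From \eqref{G0} we get $W_0=\Psi^{-1}$ and $W_1=(J+B)\Psi^{-1}$. The formulas for $H$ and $\bm t$ are then those of \eqref{recover}. Finally,
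\[
W_1H\,d\bm u=(J+B)\,d\bm t=d(\bm F+B\bm t).\qedhere
\]
\end{proof}

\subsection{A strictly doubly resonant family}
The following example, which is not needed for the proofs, shows that the resonant case does occur.

\begin{example}
Let $n=3$, let $k\ge3$ be an integer, and let $c\in\C$. For convenience we place the base point at $\bm t=(0,-1,1)$. Let $w(\bm t)$ be the solution of
\[
t^3=c\,(w-t^1)^{k-1}+(w-t^2)^{k-1}
\]
which vanishes there, and set
\[
F^1=\frac{(t^1)^2}{2},\qquad F^2=\frac{(t^2)^2}{2},\qquad F^3=t^3w-\frac{c\,(w-t^1)^k+(w-t^2)^k}{k}.
\]
With $\bm u:=(t^1,t^2,w)$, the Hessian of $F^\alpha$ in the coordinates $\bm t$ equals $\sum_i(\der t^\alpha/\der u_i)\,du_i^2$. So the product is semisimple, with idempotents $\der/\der u_i$ and unit $\der/\der t^1+\der/\der t^2$. It is homogeneous with $(q_1,q_2,q_3)=(0,0,2-k)$. We have $\bm a=(0,-1,0)$, and $(\delta_1,\delta_2,\delta_3)=(0,0,2-k)$ because $\Psi$ is triangular. The germ is thus strictly doubly resonant.

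At the base point, the differentials $du_i$ do not depend on $c$. Hence equation \eqref{frozen} is the same for all $c$, although the potentials are different. So in the resonant case this equation alone cannot determine $\bm F$. The missing information is the formal solution selected by the joint system in Proposition \ref{formal}, and by Theorem \ref{threc} the data $\mathfrak M$ retain it.
\end{example}

\begin{thebibliography}{ABLR20}

\bibitem[ABLR20]{ABLR20} A.\,Arsie, A.\,Buryak, P.\,Lorenzoni, P.\,Rossi, \emph{Semisimple flat F-manifolds in higher genus}, arXiv:2001.05599.

\bibitem[BJL81]{BJL81} W.\,Balser, W.B.\,Jurkat, D.A.\,Lutz, \emph{On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities, I}, SIAM J. Math. Anal. 12 (1981), 691--721.

\bibitem[BB56]{BB56} C.\,Briot, J.-C.\,Bouquet, \emph{Recherches sur les propri\'et\'es des fonctions d\'efinies par des \'equations diff\'erentielles}, J. \'Ecole Polytechnique 21 (1856).

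\bibitem[Cot21a]{Cot21a} G.\,Cotti, \emph{Degenerate Riemann-Hilbert-Birkhoff problems, semisimplicity, and convergence of WDVV-potentials}, Lett. Math. Phys. 111 (2021), arXiv:2011.04498.

\bibitem[Cot21b]{Cot21b} G.\,Cotti, \emph{Riemann-Hilbert-Birkhoff inverse problem for semisimple flat $F$-manifolds, and convergence of oriented associativity potentials}, arXiv:2105.06329.

\bibitem[CDG19]{CDG19} G.\,Cotti, B.\,Dubrovin, D.\,Guzzetti, \emph{Isomonodromy deformations at an irregular singularity with coalescing eigenvalues}, Duke Math. J. 168 (2019), arXiv:1706.04808.

\bibitem[Dub96]{Dub96} B.\,Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996, arXiv:hep-th/9407018.

\bibitem[GGI16]{GGI16} S.\,Galkin, V.\,Golyshev, H.\,Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016), arXiv:1404.6407.

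\bibitem[Gan59]{Gan59} F.R.\,Gantmacher, \emph{The theory of matrices}, Vol.\,2, Chelsea, 1959.

\bibitem[GT90]{GT90} R.\,G\'erard, H.\,Tahara, \emph{Holomorphic and singular solutions of nonlinear singular first order partial differential equations}, Publ. RIMS 26 (1990), 979--1000.

\bibitem[Giv01]{Giv01} A.\,Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001), arXiv:math/0008067.

\bibitem[Guz21]{Guz21} D.\,Guzzetti, \emph{Isomonodromic Laplace transform with coalescing eigenvalues and confluence of Fuchsian singularities}, Lett. Math. Phys. 111 (2021), arXiv:2101.03397.

\bibitem[LLYZ26]{LLYZ26} C.\,Li, Z.\,Liu, T.Y.\,Yu, C.\,Zhang, \emph{Convergence and semisimplicity of big quantum cohomology of flag varieties}, arXiv:2610.28418.

\bibitem[Lor14]{Lor14} P.\,Lorenzoni, \emph{Darboux--Egorov system, bi-flat $F$-manifolds and Painlev\'e VI}, Int. Math. Res. Not. (2014), 3279--3302.

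\bibitem[Mal83]{Mal83} B.\,Malgrange, \emph{Sur les d\'eformations isomonodromiques, II: singularit\'es irr\'eguli\`eres}, in Math\'ematique et Physique, Progr. Math. 37, Birkh\"auser, 1983.

\bibitem[Man05]{Man05} Yu.I.\,Manin, \emph{$F$-manifolds with flat structure and Dubrovin's duality}, Adv. Math. 198 (2005), 5--26.

\bibitem[Sab21a]{Sab21a} C.\,Sabbah, \emph{Integrable deformations and degenerations of some irregular singularities}, Publ. RIMS 57 (2021), arXiv:1711.08514.

\bibitem[Sab21b]{Sab21b} C.\,Sabbah, \emph{A short proof of a theorem of Cotti, Dubrovin and Guzzetti}, arXiv:2103.16878.

\end{thebibliography}

\end{document}
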